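# Lower tails of the maxima of long memory stationary stable processes, and an infinite sequence of phase transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the probability that a long memory stationary symmetric $\alpha$-stable process stays in $[-u,u]$ for $n$ steps, when $u$ is much smaller than its typical maximum. The process is generated by a pointwise dual ergodic flow with wandering rate of index $\beta\in(0,1)$. Under a mild condition on the correlations of the flow, the logarithm of this probability is asymptotic to $\ell^\alpha$ times the value suggested by the time scaled Fréchet limit. The integer $\ell$ jumps infinitely often as $u$ decreases. At a fixed level the probability is a stretched exponential with exponent $\beta$, with a logarithmic factor that changes at $\alpha=1$. We find its constant for $\alpha<1$ and general flows, and for $\alpha>1$ and Markov shifts, where it is a nonlinear capacity.

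## 1. Introduction

Let $M_n=\max_{1\le k\le n}|X_k|$. For an i.i.d. sequence with unbounded support, $-\log P(M_n\le u)\sim nP(|X_1|>u)$ along all levels $u\to\infty$, however slowly they grow. The classical extreme value approximation therefore describes both the typical maximum and the chance of a very long period without extremes. This paper is about what replaces it under long range dependence.

The standard model for long memory in extremes is the stationary symmetric $\alpha$-stable (S$\alpha$S) process
$$X_k=\int_E f\circ T^k\,dM,\qquad k=1,2,\dots,\tag{1.1}$$
where $0<\alpha<2$, $M$ is an S$\alpha$S random measure with infinite control measure $\mu$, and $T$ preserves $\mu$. Using the structure theory of Rosiński [19], Samorodnitsky [20] showed that $M_n$ grows more slowly than $n^{1/\alpha}$ exactly when the flow is conservative.

Owada and Samorodnitsky [18] considered pointwise dual ergodic flows whose wandering rate $w_n$ is regularly varying with index $\beta$. For $1/2<\beta<1$ and $\|f\|_\infty=1$ they proved that
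$$\big(M_{\lfloor nt\rfloor}/b_n,\ t\ge0\big)\Rightarrow\big(C_\alpha^{1/\alpha}Z_\alpha(t^\beta),\ t\ge0\big),\qquad b_n^\alpha\sim w_n.\tag{1.2}$$
Here $Z_\alpha$ is the extremal Fréchet process and $C_\alpha$ is the stable tail constant. The limit is Fréchet because a single Poisson jump produces the maximum. Lacaux and Samorodnitsky [12] extended (1.2) to random sup measures. Samorodnitsky and Wang [22] treated every $\beta\in(0,1)$ for flows generated by Markov chains. In their limit up to $\ell_\beta=\max\{\ell:\ell\beta<1\}$ jumps add up, so it is not Fréchet when $\beta<1/2$. These theorems concern levels of order $b_n$. To our knowledge, no sharp estimate was known at lower levels.

Formula (1.2) suggests that $-\log P(M_n\le u)$ is close to $C_\alpha w_nu^{-\alpha}$. We show that this fails in general, even for $\beta>1/2$. If $u^\alpha=n^{h+o(1)}$, where $0<h<\beta$ and $(1-\beta)/h$ is not an integer, then
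$$-\log P(M_n\le u)\sim \ell^\alpha\,C_\alpha w_nu^{-\alpha},\qquad \ell=\Big\lceil\frac{1-\beta}{h}\Big\rceil.\tag{1.3}$$
The reason is as follows. About $n^{\beta-h}$ jumps of order $u$ act before time $n$, and $\ell$ of them act together at about $n^{1-\ell h}$ times. When the second number is the larger, the cheapest way to stay below $u$ is to remove every jump larger than $u/\ell$.

There is thus a phase transition on each line $h=(1-\beta)/\ell$. These lines meet the bulk $h=\beta$ at $\beta=1/2,1/3,\dots$. The threshold of [18] and the transitions of [22] are the endpoints of these lines, and every process satisfying our assumptions crosses infinitely many of them.

At a fixed level $u$ we obtain
$$-\log P(M_n\le u)\ \begin{cases}\sim C_\alpha\Big(\dfrac{1-\beta}{(1-\alpha)u}\Big)^{\alpha}\,w_n\Big(\dfrac{\log n}{\log\log n}\Big)^{\alpha},&\alpha<1,\\[2mm] \asymp w_n\log n,&\alpha=1,\\[1mm] \sim c_{\alpha,\beta}\,u^{-2\alpha/(2-\alpha)}\,w_n(\log n)^{\alpha/(2-\alpha)},&\alpha>1.\end{cases}\tag{1.4}$$
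The constant in the last line is obtained for Markov shifts. The other assertions, including the order of the last line, hold for the flows of [18] with any $\beta\in(0,1)$, under a summability condition on correlations. We assume $f\ge0$ throughout.

By (1.4), the waiting time for an exceedance has a stretched exponential tail with exponent $\beta$. Bunde, Eichner, Kantelhardt and Havlin [4] proposed such a law for long memory records on empirical grounds. For Gaussian processes there are rigorous one-sided results, due to Dembo and Mukherjee [6] and, with a capacity as the constant, to Feldheim, Feldheim and Muirhead [8]. The two-sided Gaussian probability, in contrast, decays exponentially whenever the spectral measure has an absolutely continuous part [9].

The main step is to show that independent trajectories of the flow are extremely unlikely to avoid $\ell$-fold coincidences, where $\ell$ may grow with $n$. Li and Zhuang [15] proved a related statement for two random interlacements. We use the entropy conditioning idea of Kozma and Samotij [11]. The passage from a weak bound for a thinned sample to a strong one resembles the container lemma of Campos and Samotij [5]. Our weak bound comes from Talagrand's inequality [24] and needs only pair correlations. We also use the entropy method of discrepancy theory (Spencer [23]) and the conditionally Gaussian approach to stable small deviations (Lifshits and Simon [16]). The block argument in Section 5 is in the spirit of Bolthausen, Deuschel and Zeitouni [3].

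Section 2 collects the ergodic theory, and Section 3 proves the estimate on coincidences. Section 4 contains the main theorem, a functional form of (1.3). Section 5 treats the lowest levels and the Markov chain example.

## 2. Ergodic theoretical background

Let $T$ be a conservative, ergodic, measure preserving map on a $\sigma$-finite infinite measure space $(E,\mathcal E,\mu)$, with dual operator $\widehat T$. We assume that $T$ is *pointwise dual ergodic*: for some sequence $(a_n)$ and every $g\in L^1(\mu)$,
$$a_n^{-1}\sum_{k=1}^n\widehat T^kg\to\int g\,d\mu\quad\text{a.e.}$$
We assume that $(a_n)$ is regularly varying with index $1-\beta$, $0<\beta<1$. Fix a *uniform set* $A$. This means that $0<\mu(A)<\infty$ and that the convergence is uniform on $A$ for some nonzero $g\ge0$. Write $[n]=\{1,\dots,n\}$ and
$$S_n(B)=\sum_{k=1}^n\mathbf 1_B\circ T^k,\qquad W_n=\{S_n(A)\ge1\},\qquad w_n=\mu(W_n),\qquad \mu_n=\mu(\,\cdot\mid W_n).$$
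The letters $c,C$ denote positive constants, independent of $n$, that may change from line to line.

We use two facts from Aaronson [1]. By Proposition 3.8.7 there,
$$w_n\sim\frac{n}{\Gamma(2-\beta)\Gamma(1+\beta)\,a_n}.\tag{2.1}$$
The second is the Darling–Kac theorem (Corollary 3.7.3). If $0<\mu(B)<\infty$, then under any probability absolutely continuous with respect to $\mu$, the ratio $S_n(B)/(\mu(B)a_n)$ converges in law to a Mittag-Leffler variable $Y$ of order $1-\beta$ and mean one. The law of $Y$ is continuous, and
$$P(Y<y)\sim\frac{y}{\Gamma(2-\beta)\Gamma(\beta)}\qquad(y\downarrow0).\tag{2.2}$$

The correlations of the flow enter through
$$\pi_k=\mu(A\cap T^{-k}A),\qquad U_j(n)=\sum_{k=0}^{n-1}\pi_k^j.$$
Some statements will require one of the following conditions:
$$\sum_k\pi_k^{j_0}<\infty\quad\text{for some }j_0,\tag{2.3}$$
$$U_j(n)\le n^{(1-j\beta)_++o(1)}\quad\text{for every integer }j\ge2.\tag{2.4}$$
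Both hold if $\pi_n=O(1/w_n)$, as it is for the standard intermittent interval maps [10]. Both also hold for Markov shifts, with no local assumption (Proposition 5.2).

Markov's inequality and (2.1) give
$$\mu_n\big(S_n(A)>La_n\big)\le C/L.\tag{2.5}$$
We close the section with the opposite bound.

**Proposition 2.1.** *If $B\subset A$ and $\mu(B)>0$, then*
$$\lim_{\eta\downarrow0}\limsup_{n\to\infty}\mu_n\big(S_n(B)<\eta a_n\big)=0.$$

*Proof.* Let $R=\lceil\eta\mu(B)a_n\rceil$. Counting the last $R$ visits to $B$ before time $n$ gives
$$\int\min(S_n(B),R)\,d\mu=\sum_{k=1}^n\mu\big(B\cap\{S_{n-k}(B)<R\}\big).$$
By the Darling–Kac theorem and (2.1),
$$\lim_{n\to\infty}\int\min\Big(\frac{S_n(B)}R,1\Big)d\mu_n=\frac{\Gamma(2-\beta)\Gamma(1+\beta)}{\eta}\int_0^1P(t^{1-\beta}Y<\eta)\,dt.$$
By (2.2) and Fatou's lemma, the lower limit of the right side as $\eta\downarrow0$ is at least $\beta\int_0^1t^{\beta-1}dt=1$. The integrand on the left never exceeds $1$, and it is at most $1/2$ where $S_n(B)<R/2$. The claim follows. ∎

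## 3. Coincidences among independent sets of visit times

About $\lambda w_n$ trajectories drawn from $\mu_n$ cover a typical time about $\lambda$ times. The next definition describes when $\ell$-fold coincidences among them are abundant.

**Definition 3.1.** A sequence of pairs $(\ell_n,\lambda_n)\in\mathbb N\times(0,\infty)$ is *dense* if there are integers $s_n\ge\ell_n$ such that
$$\liminf_{n\to\infty}\frac{s_n-\ell_n+1}{s_n}>0,\qquad\frac{\lambda_nw_n}{s_n^2}\to\infty,$$
and, for every $C>0$,
$$\sum_{k=0}^{n-1}\pi_k\Big[\big(1+Cs_n\pi_k/\lambda_n\big)^{s_n-1}-e\Big]_+=o(a_n).\tag{3.1}$$

We recall Talagrand's inequality [24]. For a product probability $P$ and a set $D$, let
$$d(\omega,D)=\sup_{|z|\le1}\ \inf_{\omega'\in D}\ \sum_{i:\,\omega_i\ne\omega_i'}z_i,$$
where $|z|$ is the Euclidean norm. Then
$$P(D)\,P\big(d(\cdot,D)\ge t\big)\le e^{-t^2/4}.\tag{3.2}$$

**Proposition 3.2.** *Let $(\ell_n,\lambda_n)$ be dense, fix $\varepsilon,K,L>0$, and put $m=\lceil\varepsilon\lambda_nw_n\rceil$. The following holds for all large $n$. If $R_1,\dots,R_m$ are i.i.d. random subsets of $[n]$ with*
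$$a_n/L\le|R_1|\le La_n\ \text{ a.s.},\qquad P(k,l\in R_1)\le L\pi_{|k-l|}/w_n\quad(k,l\in[n]),$$
*then*
$$P\big(\text{no }k\text{ belongs to }\ell_n\text{ of the sets}\big)\le e^{-Km}.$$

*Proof.* Drop the index from $\ell_n,s_n,\lambda_n$, and choose $\gamma>0$ with $s-\ell+1\ge\gamma s$ for large $n$. Let $p$ be the law of $R_1$, and let $H(\cdot|\cdot)$ denote relative entropy. Let $D_r$ be the set of $r$-tuples of sets in which no point belongs to $\ell$ members. Fix a large integer $M$ and put $r=\lfloor m/(2M)\rfloor$.

*Step 1.* We show that there is $c_0>0$, **not depending on $M$**, such that for all large $n$
$$H(q|p)\le6K\quad\Longrightarrow\quad q^{\otimes r}(D_r)\le2e^{-c_0r}.\tag{3.3}$$
Since $E_q\log_+(q/p)\le6K+1$, the family $\mathcal R=\{R:q(R)\le e^{12K+2}p(R)\}$ has $q$-measure at least $1/2$. Let $R_1,\dots,R_r$ now have law $q^{\otimes r}$, and set
$$I_{ik}=\mathbf 1(k\in R_i,\ R_i\in\mathcal R),\qquad p_k=EI_{1k}.$$
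Then $p_k\le C/w_n$ and $\sum_kp_k\ge a_n/(2L)$. By (2.1), the set $\mathcal K=\{k:p_k\ge c/w_n\}$ has at least $cn$ elements for a suitable $c$. For $k,l\in\mathcal K$ put $\chi_{kl}=E[I_{1k}I_{1l}]/(p_kp_l)$. The two hypotheses on $p$ give
$$\chi_{kl}\le Cw_n\pi_{|k-l|},\qquad\sum_{k,l\in\mathcal K}\chi_{kl}\le Cw_n^2a_n^2\le Cn^2.\tag{3.4}$$
None of these constants depends on $M$.

Consider the weighted count of $s$-fold coincidences
$$Z=\sum_{k\in\mathcal K}\ \sum_{J\subset[r],\,|J|=s}p_k^{-s}\prod_{i\in J}I_{ik},\qquad EZ=|\mathcal K|\binom rs.$$
Let $Z_i$ be the part of this sum with $J\ni i$, and let
$$\Delta=E\sum_iZ_i^2=\sum_{k,l}\sum_{J,J'}|J\cap J'|\,\chi_{kl}^{|J\cap J'|}.$$
Terms of $Z$ with disjoint index sets are independent, so $\operatorname{Var}Z\le\Delta$. For given $J$, the proportion of sets $J'$ with $|J\cap J'|=j$ is at most $\binom sj(s/r)^j$. Hence
$$\frac{\Delta}{(EZ)^2}\le\frac{s^2}{r|\mathcal K|^2}\sum_{k,l\in\mathcal K}\chi_{kl}\Big(1+\frac{s\chi_{kl}}r\Big)^{s-1}.$$
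Bound the last factor by $e$ plus its excess over $e$. By (3.4), the first part of the sum is at most $Cn^2$. Since $r\ge\varepsilon\lambda w_n/(4M)$, (3.1) and (3.4) show that the second part is $o(nw_na_n)=o(n^2)$. Thus, for large $n$,
$$\Delta\le C_0s^2(EZ)^2/r,$$
with $C_0$ independent of $M$.

Because $s^2/r\to0$, with probability at least $1/2$ we have both $Z\ge EZ/2$ and $\sum_iZ_i^2\le4\Delta$. Take such an $\omega$ and any $\omega'\in D_r$. For each pair $(k,J)$ contributing to $Z(\omega)$, the two tuples differ in at least $s-\ell+1\ge\gamma s$ coordinates from $J$. Therefore
$$\sum_{i:\,\omega_i\ne\omega_i'}Z_i(\omega)\ge\gamma sZ(\omega),\qquad\text{so}\qquad d(\omega,D_r)\ge\frac{\gamma\sqrt r}{4\sqrt{C_0}}.$$
Now (3.2) gives (3.3), with $c_0=\gamma^2/(64C_0)$.

*Step 2.* Suppose that $p^{\otimes m}(D_m)>e^{-Km}$, and let $Q$ be $p^{\otimes m}$ conditioned on $D_m$. This law is exchangeable. Under $Q$, let $q_i$ be the conditional law of $R_{i+1}$ given $R_1,\dots,R_i$, and let $h_i=E_QH(q_i|p)$. The chain rule gives $\sum_{i<m}h_i\le Km$.

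By exchangeability, $q_i$ is also the conditional law of $R_{j+1}$ for every $j\ge i$. Hence
$$h_j-h_i=E_QH(q_j|q_i)\ge0\qquad(j\ge i).$$
It follows that $h_i\le2K$ for $i\le m/2$. Consequently some $i\in\{0,r,\dots,(M-1)r\}$ satisfies $h_{i+r}-h_i\le2K/M$.

Let $Q_i$ be the conditional law of $(R_{i+1},\dots,R_{i+r})$ given $R_1,\dots,R_i$. It is carried by $D_r$, so
$$E_Q\big[-\log q_i^{\otimes r}(D_r)\big]\le E_QH(Q_i|q_i^{\otimes r})=\sum_{j=i}^{i+r-1}(h_j-h_i)\le\frac{2Kr}M.$$
By Markov's inequality, some realization $q$ of $q_i$ satisfies both $H(q|p)\le6K$ and $q^{\otimes r}(D_r)\ge e^{-6Kr/M}$. If $M>6K/c_0$, this contradicts (3.3) for large $n$. ∎

## 4. A sharp lower tail theorem for partial maxima

Let $(X_k)$ be given by (1.1), where $f\ge0$ vanishes outside $A$ and $\|f\|_\infty=1$. The normalization of $f$ is only a change of scale. Let $\nu$ be the symmetric measure on $\mathbb R$ with $\nu(|y|>t)=C_\alpha t^{-\alpha}$, where $C_\alpha=(\int_0^\infty x^{-\alpha}\sin x\,dx)^{-1}$. We may take
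$$X_k=\sum_jy_jf(T^kx_j),\qquad y_j=r_jg_j.\tag{4.1}$$
Here $(y_j,x_j)$ is a Poisson process with intensity $\nu\times\mu$, and the $g_j$ are i.i.d. standard normal. They are independent of the Poisson process $(r_j,x_j)$, whose intensity gives mass $c_\alpha t^{-\alpha}\mu(B)$ to $(t,\infty)\times B$, with $c_\alpha=C_\alpha/E|g_1|^\alpha$. See Chapter 3 of [21].

Given $(r_j,x_j)$, the process is centered Gaussian. By Anderson's inequality [2], deleting terms chosen according to $(r_j,x_j)$, or decreasing the $r_j$, can only increase the probability of a symmetric convex set.

For a sequence of levels $u_n>0$, put
$$\xi_n=u_n^\alpha(\log n)^{1-\alpha}.$$

**Theorem 4.1.** *Suppose that one of the following holds.*

*(a) $\ell_n=\ell$ is a fixed positive integer, $u_n^\alpha=o(w_n)$ and $a_n=o(u_n^{\alpha\ell})$. If $\ell\ge2$, assume also that $u_n^{\alpha(\ell-1)}U_\ell(n)=o(a_n)$.*

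*(b) Condition (2.3) holds, $u_n\le n^{o(1)}$, $\xi_n\to\infty$, and $\ell_n=\log a_n/\log\xi_n$.*

*Then, for $0=t_0<t_1<\dots<t_d\le1$ and $0<z_1\le\dots\le z_d$,*
$$-\log P\big(M_{\lfloor nt_i\rfloor}\le z_iu_n,\ i=1,\dots,d\big)\sim\ell_n^\alpha\,C_\alpha\frac{w_n}{u_n^\alpha}\sum_{i=1}^d\frac{t_i^\beta-t_{i-1}^\beta}{z_i^\alpha}.\tag{4.2}$$

The sum in (4.2) equals $-\log P(Z_\alpha(t_i^\beta)\le z_i,\ i\le d)$. So, on the logarithmic scale, the lower tail of the maxima process is that of the limit in (1.2) multiplied by $\ell_n$.

**Corollary 4.2.** *Under (2.4), relation (1.3) holds. Under (2.3), the first line of (1.4) holds.*

Indeed, for $\ell=\lceil(1-\beta)/h\rceil$ we have $h(\ell-1)<1-\beta<h\ell$. Together with $h<\beta$ and (2.4), this gives condition (a). For fixed $u$ and $\alpha<1$, condition (b) holds, with $\log\xi_n\sim(1-\alpha)\log\log n$.

*Proof of Theorem 4.1.* Let $I$ be the sum in (4.2), $n_i=\lfloor nt_i\rfloor$, and $\Omega_i=W_{n_i}\setminus W_{n_{i-1}}$. Then $\mu_n(\Omega_i)\to t_i^\beta-t_{i-1}^\beta$. Consider integers $\ell\ge1$ and numbers $\delta>0$, both depending on $n$, and put
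$$\lambda=\delta^{-\alpha},\qquad N=\lambda w_n,\qquad P_n=P(M_{n_i}\le z_i\ell\delta,\ i\le d).$$
Assuming $\lambda/\ell\to0$, we prove two claims.

*Claim 1. If $n(C\lambda/\ell)^{\ell+1}=o(N)$ for every $C$, then $\limsup(-N^{-1}\log P_n)\le C_\alpha I$.*

*Claim 2. If $(\ell,\lambda)$ is dense, then $\liminf(-N^{-1}\log P_n)\ge C_\alpha I$.*

*Proof of Claim 1.* Fix $0<\varepsilon<1/2$ and put $b=\varepsilon z_1\delta/8$. Split the points with $x\in W_{n_d}$ into three independent families. A point is *large* if $x\in\Omega_i$ and $|y|>(1-\varepsilon)z_i\delta$ for some $i$. It is *small* if $|y|\le b$, and *medium* otherwise.

There are no large points with probability $\exp\{-(C_\alpha(1-\varepsilon)^{-\alpha}I+o(1))N\}$.

Let $N_k$ count the medium points with $T^kx\in A$. It is Poisson with mean at most $C\lambda$. Decreasing events of a Poisson process are positively correlated [13, Theorem 20.4], so
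$$P\Big(\max_{k\le n_d}N_k\le\ell\Big)\ge\prod_{k\le n_d}P(N_k\le\ell)\ge\exp\{-2n(C\lambda/\ell)^{\ell+1}\}=e^{-o(N)}.$$
On this event the medium points contribute at most $(1-\varepsilon)z_i\ell\delta$ to $|X_k|$ for $k\le n_i$.

The contribution of the small points has the law of $(Y_k-Y_k')$, where $Y,Y'$ are independent and each is built from half of the intensity. Put $t=8\ell b=\varepsilon z_1\ell\delta$. Let $Q_k,Q_k'$ be the integers nearest to $Y_k/t$ and $Y_k'/t$. With $\mathrm{Ent}$ denoting Shannon entropy, Jensen's inequality and subadditivity give
$$P\Big(\max_{k\le n_d}|Y_k-Y_k'|\le t\Big)\ge P(Q=Q')\ge e^{-\mathrm{Ent}(Q)}\ge e^{-n\,\mathrm{Ent}(Q_1)}.$$
The jumps of $Y_1$ are bounded by $b$, and its variance $\sigma^2$ is at most $Cb^{2-\alpha}$. Bennett's inequality $P(|Y_1|\ge v)\le2(e\sigma^2/(vb))^{v/b}$ therefore gives
$$P(|Q_1|=j)\le2(C\lambda/\ell)^{4j\ell},\qquad j\ge1.$$
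Since $\mathrm{Ent}(Q_1)\le2\sum_{j\ne0}P(Q_1=j)^{1/2}$, we get $n\,\mathrm{Ent}(Q_1)\le Cn(C\lambda/\ell)^{2\ell}=o(N)$.

The three events together imply the event defining $P_n$. Letting $\varepsilon\downarrow0$ proves Claim 1.

*Proof of Claim 2.* Fix $0<\varepsilon<1$ and large $K,L$. Call an event *negligible* if its probability is $O(e^{-KN})$. Put
$$B=\{f>1-\varepsilon\},\qquad E_i=\{x\in\Omega_i:\ S_n(A)\le La_n,\ S_{n_i}(B)\ge2a_n/L\}.$$
By (2.5) and Proposition 2.1, $\liminf_n\mu_n(E_i)$ tends to $t_i^\beta-t_{i-1}^\beta$ as $L\to\infty$. In particular, we may assume $\mu(E_i)\ge cw_n$.

Keep only the points with $x\in\bigcup_iE_i$ and $\delta/L\le r\le L\delta$, and let $Y_k$ be their contribution to $X_k$. By Anderson's inequality, $P_n\le P(F)$, where
$$F=\Big\{\max_{k\le n_i}|Y_k|\le z_i\ell\delta,\ i\le d\Big\}.$$
Write $Y=Y^+-Y^-$ according to the sign of $g_j$. Both parts are nonnegative, because $f\ge0$.

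The number of kept points is Poisson with mean $O(N)$. So there is $K'$ such that, outside a negligible event, the sum of $|g_j|$ over the negative kept points is at most $K'N$. In that case $\sum_{k\le n}Y_k^-\le L^2\delta a_nK'N$, and
$$G=\{k\le n:\ Y_k^-\le\varepsilon z_1\ell\delta\}\quad\text{satisfies}\quad|[n]\setminus G|\le Cn\lambda/\ell=o(n).$$
Condition on such a configuration of negative points. The positive points are independent of it.

For $x\in E_i$, define
$$R(x)=\{k\in G:\ k\le n_i,\ T^kx\in B\},\qquad E_i'=\{x\in E_i:\ |R(x)|\ge a_n/L\}.$$
Each $x\in E_i\setminus E_i'$ visits $B$ at least $a_n/L$ times outside $G$. Hence
$$\mu(E_i\setminus E_i')\le L\mu(B)\,|[n]\setminus G|/a_n=o(w_n).$$
The number of positive kept points in $E_i\setminus E_i'$ is thus Poisson with mean $o(N)$. It exceeds $\varepsilon N$ with negligible probability.

Put $z_i'=z_i(1+\varepsilon)/(1-\varepsilon)$, and consider the kept points with $x\in E_i'$ and $y>z_i'\delta$. Given their number, their sets $R(x)$ are i.i.d. and satisfy the hypotheses of Proposition 3.2, with a larger constant in place of $L$. If some $k$ belonged to $\ell$ of these sets, then
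$$Y_k>(1+\varepsilon)z_i\ell\delta-\varepsilon z_1\ell\delta\ge z_i\ell\delta,$$
and $F$ would fail. By Proposition 3.2, the event that $F$ occurs and there are at least $\varepsilon N$ such points is negligible. The same argument applies with the signs exchanged.

Let $J$ be the number of kept points with $x\in E_i$ and $|y|>z_i'\delta$ for some $i$. We have shown that, outside a negligible event, $F$ implies $J\le4d\varepsilon N$. The variable $J$ is Poisson, and
$$\lim_{L\to\infty}\liminf_{n\to\infty}\frac{EJ}N=C_\alpha\Big(\frac{1-\varepsilon}{1+\varepsilon}\Big)^\alpha I.$$
Moreover,
$$P(J\le4d\varepsilon N)\le\exp\big\{4d\sqrt\varepsilon\,N-(1-e^{-1/\sqrt\varepsilon})EJ\big\}.$$
Letting $K\to\infty$, then $L\to\infty$, then $\varepsilon\downarrow0$ proves Claim 2.

*Conclusion in case (a).* Take $\delta=u_n/\ell$. Then $\lambda\to0$, $N\to\infty$ and $a_n\lambda^\ell\to0$, so Claim 1 applies. With $s_n=\ell$, the sum in (3.1) is zero if $\ell=1$. Otherwise it is at most $C\lambda^{1-\ell}U_\ell(n)=o(a_n)$. So Claim 2 applies as well.

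*Conclusion in case (b).* Here $\ell_n\to\infty$. If $\ell\asymp\ell_n$ and $\delta=u_n/\ell$, then
$$\ell/\lambda=\xi_n(\ell/\log n)^{1-\alpha}=\xi_n^{1+o(1)},\qquad\lambda=n^{o(1)}.$$
For $\ell=\lceil(1+\varepsilon)\ell_n\rceil$ we get $(C\lambda/\ell)^\ell=a_n^{-1-\varepsilon+o(1)}$, and Claim 1 applies.

Next take $\ell=\lceil(1-2\varepsilon)\ell_n\rceil$ and $s_n=\lceil(1-\varepsilon)\ell_n\rceil$. A term of (3.1) vanishes unless $\pi_k>\lambda/(Cs_n^2)$. By (2.3) there are $n^{o(1)}$ such terms, and each is at most $a_n^{1-\varepsilon+o(1)}$. Thus $(\ell,\lambda)$ is dense, and Claim 2 applies. Letting $\varepsilon\downarrow0$ completes the proof. ∎

**Remark 4.3.** Suppose that $\beta>1/2$ and $\sum\pi_k^2<\infty$. The Fréchet approximation of $\log P(M_n\le u_n)$ is then correct for $a_n\ll u_n^\alpha\ll w_n$. It is wrong by the factor $2^\alpha$ for $a_n^{1/2}\ll u_n^\alpha\ll a_n$, by the factor $3^\alpha$ for $a_n^{1/3}\ll u_n^\alpha\ll a_n^{1/2}$, and so on.

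For general $\beta$ with $1/\beta\notin\mathbb N$, the integer in (1.3) equals $\ell_\beta$ when $h$ is close to $\beta$. On a critical line $h=(1-\beta)/\ell$, the two claims and (2.4) place the limit points of the factor in $[\ell^\alpha,(\ell+1)^\alpha]$.

## 5. The lowest levels, and flows generated by Markov chains

When $\xi_n$ is bounded, an exceedance is produced by an approximately Gaussian sum of many jumps. This range contains all fixed levels for $\alpha\ge1$.

**Theorem 5.1.** *Assume (2.3), $u_n\ge n^{-o(1)}$ and $\xi_n=O(1)$. Then*
$$-\log P(M_n\le u_n)\asymp w_n\Lambda_n,\qquad\Lambda_n=\Big(\frac{\log n}{u_n^2}\Big)^{\alpha/(2-\alpha)}=\xi_n^{-2/(2-\alpha)}\log n.$$

*Proof.* Write $u=u_n$. Define $b$ by $b^{2-\alpha}=cu^2/\log n$, with $c$ small. With probability $e^{-Cw_n\Lambda_n}$ there is no point with $x\in W_n$ and $|y|>b$. The remaining sum has variance at most $Ccu^2/\log n$, and $u/b=(c\xi_n)^{-1/(2-\alpha)}\log n$. By Bernstein's inequality and a union bound, it stays in $[-u,u]$ up to time $n$ with probability tending to one. Hence $-\log P(M_n\le u)\le Cw_n\Lambda_n$.

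For the converse we may pass to subsequences and assume that either $\xi_n\asymp1$ or $\xi_n\to0$.

Suppose first that $\xi_n\asymp1$ and that $-\log P(M_n\le u)=o(w_n\log n)$ along a subsequence. Take larger levels $u_n'$ whose parameter $\xi_n'$ tends to infinity slowly enough. Theorem 4.1(b) gives
$$-\log P(M_n\le u_n')\asymp\frac{w_n\log n}{\xi_n'(\log\xi_n')^\alpha},$$
which contradicts monotonicity in the level.

Now let $\xi_n\to0$. For constants $\theta$ small and $D$ large, chosen below, define
$$\delta^{2-\alpha}=Du^2/\log n,\qquad\lambda=\delta^{-\alpha}\asymp\Lambda_n,\qquad N=\lambda w_n,\qquad s^2=\theta\log n/\lambda\to0.$$
Let $E'=W_n\cap\{S_n(A)\le La_n\}$, with $L$ so large that $\mu_n(E')\ge1/2$. Except with probability $e^{-cN}$, at least $m=\lfloor c_\alpha N/4\rfloor$ points have $r>\delta$ and $x\in E'$. By Anderson's inequality, it suffices to prove that $Eh(\mathbf x)\le2e^{-cm}$. Here $\mathbf x=(x_1,\dots,x_m)$ is i.i.d. with law $\mu(\cdot|E')$, and $h(\mathbf x)$ is the standard Gaussian measure of
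$$\mathcal P(\mathbf x)=\Big\{g\in\mathbb R^m:\ \max_{k\le n}|Y_k|\le u/\delta\Big\},\qquad Y_k=\sum_{j\le m}g_jf(T^kx_j).$$

We first show that a typical Gaussian vector is far from $\mathcal P(\mathbf x)$. Put $C_{kl}=\sum_jf(T^kx_j)f(T^lx_j)$ and $e_{kl}=EC_{kl}$. Then
$$e_{kl}\le C\lambda\pi_{|k-l|},\qquad\sum_{k,l}e_{kl}\le m(La_n)^2\le C\lambda na_n.$$
Proposition 2.1, applied to $\{f>1/2\}$, gives $\sum_ke_{kk}\ge c\lambda n$. Also $\operatorname{Var}C_{kk}\le e_{kk}\le C\lambda$, and $\lambda\to\infty$. Hence, for some $c_1>0$ independent of $\theta$ and $D$, the set $\mathcal K=\{k:C_{kk}\ge c_1\lambda\}$ has at least $cn$ elements with probability tending to one. Define
$$Z(g)=\sum_{k\in\mathcal K}\cosh(sY_k)\,e^{-s^2C_{kk}/2}.$$
Given $\mathbf x$, its mean is $|\mathcal K|$, and
$$E\big[|\nabla Z|^2\mid\mathbf x\big]=\sum_{k,l\in\mathcal K}s^2C_{kl}\sinh(s^2C_{kl})\le s^4\sum_{k,l}C_{kl}^2e^{s^2C_{kl}}.$$

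Each $C_{kl}$ is a sum of independent $[0,1]$-valued variables, so
$$E\big[C_{kl}^2e^{s^2C_{kl}}\big]\le C(e_{kl}+e_{kl}^2)e^{2s^2e_{kl}}.$$
This is at most $Ce_{kl}$ when $\pi_{|k-l|}\le1/\lambda$. By (2.3) there are $n^{1+o(1)}$ other pairs, and each contributes at most $n^{C\theta+o(1)}$. Choose $\theta$ with $C\theta<1-\beta$. Then
$$E|\nabla Z|^2\le Cs^4\lambda na_n\le C(s^2\lambda)^2n^2/N=o(n^2).$$
By the Gaussian Poincaré inequality and Markov's inequality, with probability at least $3/4$,
$$Z(g)\ge cn\qquad\text{and}\qquad|\nabla Z(g)|\le Cs^2\lambda n/\sqrt N.$$

Choose $D=16/(c_1^2\theta)$, so that $su/\delta=c_1s^2\lambda/4$. Every $g'\in\mathcal P(\mathbf x)$ then has $Z(g')\le ne^{-c_1s^2\lambda/4}$. Since $\log Z$ is convex and $s^2\lambda\to\infty$, there is $c_2>0$ with
$$P\big(\operatorname{dist}(g,\mathcal P(\mathbf x))\ge c_2\sqrt m\big)\ge3/4.\tag{5.1}$$

Suppose now that $Eh(\mathbf x)\ge2e^{-\eta m}$. Then $\{h\ge e^{-\eta m}\}$ has probability at least $e^{-\eta m}$. By (3.2), with probability tending to one, $\mathbf x$ agrees with an element of this set on an index set $J$ that omits at most $4\sqrt\eta\,m$ indices. By Anderson's inequality, the cylinder
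$$\mathcal P_J=\Big\{g:\ \max_k\Big|\sum_{j\in J}g_jf(T^kx_j)\Big|\le u/\delta\Big\}$$
has Gaussian measure at least $e^{-\eta m}$.

Inequality (3.2) also holds for Gaussian measure and Euclidean distance [17]. So $\operatorname{dist}(g,\mathcal P_J)^2\le16\eta m$ with probability tending to one. In addition, $\sum_{j\notin J}g_j^2\le40\sqrt\eta\,m$ with probability at least $9/10$. Setting the coordinates outside $J$ to zero maps $\mathcal P_J$ into $\mathcal P(\mathbf x)$. For small $\eta$ this contradicts (5.1). ∎

We finish with the example of [18, 20, 22]. Let $T$ be the shift on the path space of an irreducible null recurrent Markov chain. Let $\mu$ be the path measure started from the invariant measure giving mass one to a state $i_0$, and let $A=\{x_0=i_0\}$. Suppose that the return time $\varphi$ to $i_0$ has a tail that is regularly varying with index $\beta-1$. The assumptions of Section 2 then hold with $a_n=\sum_{k=1}^n\pi_k$, and $(\pi_k)$ is the renewal sequence of $\varphi$; see the end of [18].

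**Proposition 5.2.** *Every such shift satisfies (2.3) and (2.4). Moreover, $U_j(n)$ is bounded if $j\ge2$ and $j\beta>1$.*

*Proof.* After dividing $\varphi$ by the period, we may assume aperiodicity. For $z=(1-1/n)e^{i\theta}$ with $|\theta|\le\pi$, and any $\varepsilon>0$,
$$|1-Ez^\varphi|\ge\max\Big(E\big[1-(1-1/n)^\varphi\big],\ \tfrac12E[1-\cos\theta\varphi]\Big)\ge c\,(1/n+|\theta|)^{1-\beta+\varepsilon}.$$
The last step uses regular variation near $\theta=0$ and aperiodicity elsewhere. Since $\sum\pi_kz^k=(1-Ez^\varphi)^{-1}$, the Hausdorff–Young inequality gives
$$U_j(n)\le C\Big(\int_{-\pi}^{\pi}(1/n+|\theta|)^{-(1-\beta+\varepsilon)j/(j-1)}d\theta\Big)^{j-1}.$$
As $\varepsilon$ is arbitrary, all the assertions follow. ∎

To identify the constant in Theorem 5.1, put $p=\alpha/2$. For a probability vector $v$ on $[n]$, define
$$V^v=w_n\sum_{k=1}^nv_k\mathbf 1_A\circ T^k,\qquad\kappa_n=\max_vE_{\mu_n}(V^v)^p.$$
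For a continuous $\phi\ge0$ on $[0,1]$, let $V_n(\phi)=(w_n/n)\sum_k\phi(k/n)\mathbf 1_A\circ T^k$.

**Lemma 5.3.** *Under $\mu_n$, $V_n(\phi)$ converges in law, with all moments, to a variable $\mathsf L(\phi)$ whose law depends only on $\beta$ and $\phi$. Furthermore,*
$$\kappa_n\to\kappa:=\sup_\phi E\,\mathsf L(\phi)^p\in(0,1],$$
*where the supremum is over continuous probability densities on $[0,1]$.*

*Proof.* By the renewal property and (2.1), the $j$th moment of $V_n(\phi)$ tends to
$$\frac{j!}{(\Gamma(1-\beta)\Gamma(1+\beta))^{j-1}}\int_{0<t_1<\dots<t_j<1}\ \prod_{i\le j}\phi(t_i)\prod_{i<j}(t_{i+1}-t_i)^{-\beta}\,dt.$$
These numbers are at most $C^jj!$, so they determine a law. Its mean is $\int\phi$. This proves the first assertion, the bounds on $\kappa$, and $\liminf\kappa_n\ge\kappa$.

Let $v$ be optimal for $n'=\lfloor(1-\varepsilon)n\rfloor$. Let $\psi$ be a Lipschitz density on $\mathbb R$ supported by $[0,\varepsilon]$, and put $\phi_n(t)=\sum_kv_k\psi(t-k/n)$. The function $V_n(\phi_n)/w_n$ is a combination of shifts of $V^v/w_{n'}$, with nonnegative weights whose sum tends to one. Concavity and the invariance of $\mu$ give
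$$E_{\mu_n}V_n(\phi_n)^p\ge(1+o(1))(w_{n'}/w_n)^{1-p}\kappa_{n'}.$$
The densities $\phi_n$ lie in a compact subset of $C[0,1]$, and $|V_n(\phi)-V_n(\phi')|\le\|\phi-\phi'\|_\infty V_n(1)$. So the upper limit of the left side is at most $\kappa$. Let $\varepsilon\downarrow0$. ∎

The next theorem assumes $\pi_n\asymp1/w_n$ for large $n$. For aperiodic chains this follows from the strong renewal theorem. It is automatic if $\beta<1/2$, and it holds for every $\beta$ under the condition $\sup_nnP(\varphi=n)/P(\varphi>n)<\infty$; see Doney [7].

**Theorem 5.4.** *Let $T$ be a Markov shift as above with $\pi_n\asymp1/w_n$, and let $f=\mathbf 1_A$. If $u_n\ge n^{-o(1)}$ and $\xi_n\to0$, then, with $D_\alpha=C_\alpha\Gamma(1-\alpha/2)$,*
$$-\log P(M_n\le u_n)\sim\Big(1-\frac\alpha2\Big)(D_\alpha\kappa)^{2/(2-\alpha)}\,w_n\Big(\frac{\alpha\log a_n}{u_n^2}\Big)^{\alpha/(2-\alpha)}.$$
*In particular, the last line of (1.4) holds.*

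*Proof.* Write $u=u_n$, and define $\sigma,\delta,\lambda,N$ by
$$\sigma^2=\frac{u^2}{2\log a_n}=pD_\alpha\kappa\,\delta^{2-\alpha},\qquad\lambda=\delta^{-\alpha},\qquad N=\lambda w_n.$$
Then $\sigma^2/\delta^2\asymp\lambda$ and $\log n\ll\lambda=n^{o(1)}$. We must show that $-N^{-1}\log P(M_n\le u)\to(1-p)D_\alpha\kappa$. We use the identity $\int(1-e^{-ty^2})\,\nu(dy)=D_\alpha t^p$. Fix $0<\eta<1$.

*Lower bound on the probability.* Let $V^*=V^v$ for an optimal $v$. For $t>0$ we have $E_{\mu_n}(V^*+tw_n\mathbf 1_A\circ T^k)^p\le(1+t)^p\kappa_n$. Differentiating at $t=0$, with Fatou's lemma, gives
$$w_nE_{\mu_n}\big[(V^*)^{p-1}\mathbf 1_A\circ T^k\big]\le\kappa_n,\qquad k\le n.\tag{5.2}$$
Put
$$V=(1+\eta)V^*+\eta V_n(1),\qquad\Xi=\delta^{-2}\sum_jy_j^2V(x_j).$$
Then $Ee^{-\Xi}=e^{-\Theta}$, where $\Theta=D_\alpha N\,E_{\mu_n}V^p\le(1+2\eta)^pD_\alpha\kappa_nN$.

Under $d\widetilde P=e^{\Theta-\Xi}dP$, the points remain Poisson, with intensity multiplied by $e^{-y^2V(x)/\delta^2}$. Under this law $\Xi$ is a Poisson sum of nonnegative terms, with mean $p\Theta$ and variance $p(1-p)\Theta$. Its lower tail is therefore sub-Gaussian, and
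$$P(M_n\le u)\ge e^{-(1-p)\Theta-\eta N}\big(\widetilde P(M_n\le u)-e^{-c\eta^2N}\big).\tag{5.3}$$

Under $\widetilde P$, the intensity of $(r_j,x_j)$ is smaller than under $P$. Given these points, the $y_j$ are independent centered normal variables with variances
$$\tau_j=\frac{r_j^2}{1+2r_j^2V(x_j)/\delta^2}.$$
Given $\varepsilon>0$, Proposition 2.1 provides $\varepsilon'>0$ such that, with probability at least $e^{-\varepsilon N}$, no point has $x\in W_n$, $r>\delta$ and $S_n(A)<\varepsilon'a_n$. Condition on this event. Then $\tau_j\le C\delta^2$ for all points in $W_n$.

By (5.2), the conditional variance $\sum_j\tau_j\mathbf 1_A(T^kx_j)$ of $X_k$ has mean at most
$$pD_\alpha\delta^{2-\alpha}w_nE_{\mu_n}\big[V^{p-1}\mathbf 1_A\circ T^k\big]\le\big((1+\eta)^{p-1}+o(1)\big)\sigma^2.$$
By Bernstein's inequality, all $n$ conditional variances are at most $\sigma^2$, except with probability $ne^{-c\lambda}\to0$. Šidák's inequality states that a centered Gaussian vector lies in a centered cube with probability at least the product of the marginal probabilities. It gives the conditional lower bound $(1-1/a_n)^n=e^{-o(N)}$.

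Thus $\widetilde P(M_n\le u)=e^{-o(N)}$. Inserting this into (5.3) and letting $\eta\downarrow0$ proves the lower bound.

*Upper bound on the probability.* Fix a continuous density $\phi$ and large $K,L$. Negligible again means of probability $O(e^{-KN})$. Split $[n]$ into blocks of length $b=\lceil n^\varepsilon\rceil$, where $0<\varepsilon<(1-\beta)\eta/(1+\eta)$.

The *skeleton* of a path records its first and last visits to $A$ in each block. Given the skeleton, the visits in different blocks are independent. Let $q_k(x)$ be the conditional $\mu_n$-probability of a visit at time $k$, given the skeleton. Call a Poisson point *active* if
$$\delta/L\le|y|\le L\delta,\qquad x\in W_n,\qquad\sum_kq_k(x)\le L^2a_n.$$
Condition on the inactive points, and on the amplitudes and skeletons of the active ones. Then $X_k$ is a constant plus a sum of independent centered variables bounded by $L\delta$. Its variance is
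$$\Sigma_k=\sum_{\text{active}}y_j^2q_k(x_j)(1-q_k(x_j)).$$

We use Kolmogorov's converse exponential inequality [14, Lemma 8.1]. It says that a sum of independent centered variables exceeds $t$ standard deviations with probability at least $e^{-(1+\eta)t^2/2}$, provided that $t$ is large and that $t$ times the bound on the summands is a small enough fraction of the standard deviation. Since $\delta\sqrt{\log n}/\sigma\to0$, it applies to both tails with $t=u/((1+\eta)\sigma)$. So, if $\Sigma_k>(1+\eta)^2\sigma^2$, then $|X_k|>u$ with conditional probability at least $a_n^{-1/(1+\eta)}$, whatever the constant.

Suppose that more than $n/\log n$ times have such a variance. Choosing one in each block that contains any, we see that $\{M_n\le u\}$ has conditional probability at most
$$\exp\big\{-na_n^{-1/(1+\eta)}/(b\log n)\big\}.$$
This is negligible by the choice of $\varepsilon$.

Next we show that $n/\log n$ times cannot carry much variance. Outside a negligible event there are at most $K'N$ active points. Given their number, reveal them one at a time, and set
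$$F_j=\Big\{k:\sum_{i<j}q_k(x_i)>H\lambda\Big\},\qquad\zeta_j=\frac1{L^2a_n}\sum_{k\in F_j}q_k(x_j)\in[0,1].$$
We have $|F_j|\le Cn/H$ and $Eq_k(x_j)\le2/w_n$. So the conditional mean of $\zeta_j$ is at most $C/H$, with $C$ independent of $H$. Given $\eta'>0$, the exponential Chebyshev inequality shows that $\{\sum_j\zeta_j>\eta'N\}$ is negligible when $H$ is large. On its complement,
$$\sum_k\Big(\sum_jq_k(x_j)-H\lambda-1\Big)_+\le L^2a_n\eta'N.$$
Since $\Sigma_k\le L^2\delta^2\sum_jq_k(x_j)$, the sum of $\Sigma_k$ over any $n/\log n$ times is then at most $(C\eta'+o(1))n\sigma^2$, with $C$ independent of $\eta'$.

Take $\eta'$ small. Outside a negligible event, $M_n\le u$ now implies
$$\frac1n\sum_k\phi(k/n)\Sigma_k\le(1+5\eta)\sigma^2.\tag{5.4}$$
Define
$$\widetilde V=\frac{w_n}n\sum_k\phi(k/n)q_k(1-q_k),\qquad G_L(t)=\int_{1/L\le|y|\le L}(1-e^{-ty^2})\,\nu(dy).$$
The function $G_L$ is concave, Lipschitz and at most $C_\alpha L^\alpha$. Also $\mu_n(\sum_kq_k>L^2a_n)\le C/L^2$. The exponential Chebyshev inequality with parameter $w_n/\delta^2$ therefore bounds the probability of (5.4) by
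$$\exp\Big\{N\big((1+5\eta)pD_\alpha\kappa-E_{\mu_n}G_L(\widetilde V)+CL^{\alpha-2}\big)\Big\}.\tag{5.5}$$

It remains to compare $\widetilde V$ with $V_n(\phi)$. If $i\le k\le j$, where $i$ and $j$ are the first and last visits in a block, then $q_k=\pi_{k-i}\pi_{j-k}/\pi_{j-i}$. For large $J$, this is at most $C/w_J$ whenever $\min(k-i,j-k)\ge J$, by the assumption on $\pi$ and the subadditivity of $w$. The expected number of visited blocks is at most $\lceil n/b\rceil w_b/w_n=o(a_n)$. Hence $E_{\mu_n}\sum_kq_k^2=o(a_n)$.

It follows that $\widetilde V$ differs by $o(1)$ in $L^1(\mu_n)$ from the conditional expectation of $V_n(\phi)$ given the skeleton. Jensen's inequality and Lemma 5.3 yield
$$\liminf_nE_{\mu_n}G_L(\widetilde V)\ge E\,G_L(\mathsf L(\phi)).$$
The right side increases to $D_\alpha E\,\mathsf L(\phi)^p$ as $L\to\infty$. Insert this into (5.5), let $K,L\to\infty$ and $\eta\downarrow0$, and optimize over $\phi$. We obtain $\limsup N^{-1}\log P(M_n\le u)\le-(1-p)D_\alpha\kappa$. ∎

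**Remark 5.5.** For the Markov shifts of Theorem 5.4, the constant is left undetermined inside the transition windows. These are the windows between consecutive ranges of Theorem 4.1(a), and the window $\xi_n\asymp1$, which contains the fixed levels for $\alpha=1$. We have not treated kernels that change sign, or the one-sided maximum $\max_{k\le n}X_k$.
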